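\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Almost-additivity and Cauchy independence]{Short proofs of almost-additivity of analytic capacity and of the criterion for Cauchy independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eiderman, Reznikov and Volberg proved that analytic capacity is almost additive on subsets of separated discs centered on a chord-arc curve. They also characterized the families of extremal measures in separated discs whose sum has a bounded Cauchy operator. We give short, independent proofs of both theorems. The first uses only the maximum principle, the Hahn--Banach theorem and the weak type estimate for the Cauchy transform on the curve. The second is a direct good-$\lambda$ argument. We also show that almost-additivity holds for discs which are merely disjoint, answering a question of these authors.
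\end{abstract}

\maketitle

\section{Introduction}\label{int}

This note is about the two principal theorems of Eiderman, Reznikov and Volberg \cite{ERV}, one on sets and one on measures.

\subsection{Almost-additivity}

For a compact set $F\subset\C$, the {\it analytic capacity} $\g(F)$ is the largest value of $|f'(\infty)|=\lim_{z\to\infty}|zf(z)|$ among the functions $f$ analytic in $\C\setminus F$ with $|f|\le1$ and $f(\infty)=0$. Such a function with $f'(\infty)=\g(F)$ is called an {\it Ahlfors function} of $F$. The capacity of an arbitrary set is the supremum of the capacities of its compact subsets. Discs $D=D(x,r)$ are open, and $\la D=D(x,\la r)$. Recall that $\g(D)=r$.

Tolsa \cite{To} proved that $\g(\bigcup F_j)\le C\sum\g(F_j)$; a recent preprint of Sarkar \cite{S} obtains subadditivity with $C=1$. An inequality in the opposite direction requires some geometry, since the unit square contains $n^2$ well separated discs of radius $1/(10n)$. A curve is {\it chord-arc} with constant $A_0$ if its arc-length parametrization satisfies $|t-s|\le A_0|z(t)-z(s)|$. The following result \cite[Theorem~1.1]{ERV} answered a question of N.~A.~Shirokov.

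\begin{theorem}\label{add}
Suppose that the centers of the discs $D_j$ lie on a chord-arc curve $\Gamma$ with constant $A_0$, and that the discs $\la D_j$ are pairwise disjoint, where $\la>1$. Then for all compact sets $E_j\subset D_j$,
\begin{equation}\label{almadd}
\g\big(\bigcup E_j\big)\ge c\sum_j\g(E_j),\qquad c=c(\la,A_0)>0.
\end{equation}
\end{theorem}

The proof in \cite[Section~6]{ERV} starts from Tolsa's description of $\g$ in terms of Menger curvature. It compares the curvature of a sum of measures with that of arc length, and then uses the boundedness of the Cauchy operator on $\Gamma$. Our proof keeps only this last ingredient, in its weak type form. It needs neither curvature nor Tolsa's theorem. For a straight line there is a classical proof in \cite{RV} and \cite[Section~2]{ERV}, related to \cite{NV}; it is explained in \cite{ERV} why that proof does not extend to curves.

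Both \cite{RV} and \cite{ERV} ask whether one may take $\la=1$. The answer is affirmative. Call a curve $\Gamma$, not necessarily simple, {\it AD regular} with constant $A_0$ if $\HH^1(\Gamma\cap D(x,r))\le A_0r$ for all $x$ and $r$, where $\HH^1$ is length. Every chord-arc curve is AD regular.

\begin{theorem}\label{disj}
If the discs $D_j$ are pairwise disjoint and their centers lie on an AD regular curve with constant $A_0$, then \eqref{almadd} holds for all compact sets $E_j\subset D_j$, with $c=c(A_0)>0$.
\end{theorem}

\subsection{Cauchy independence}

For a finite complex measure $\nu$ put
$$
\cC^\e\nu(z)=\int_{|\xi-z|>\e}\frac{d\nu(\xi)}{\xi-z},\quad
\cC_*\nu=\sup_{\e>0}|\cC^\e\nu|,\quad
M\nu(z)=\sup_{r>0}\frac{|\nu|(D(z,r))}{r}.
$$
For a positive measure $\mu$ without atoms, $\|\cC_\mu\|_\mu$ denotes the supremum over $\e$ of the norms of the operators $f\mapsto\cC^\e(f\mu)$ in $L^2(\mu)$. (The additional truncation at $|\xi-z|=1/\e$ made in \cite{ERV} gives a comparable norm, by Cotlar's inequality \cite{NTrV}.) Measures $\mu_j$ with $\|\cC_{\mu_j}\|_{\mu_j}\le1$ are {\it Cauchy independent} if $\|\cC_\mu\|_\mu<\infty$ for $\mu=\sum\mu_j$. The next statement is \cite[Theorem~1.3]{ERV}, which is designated there as the main result.

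\begin{theorem}\label{main}
Let the discs $\la D_j$ be pairwise disjoint, where $\la>1$. Let $\mu_j$ be finite positive measures without atoms, supported on compact sets $E_j\subset D_j$, such that $\|\cC_{\mu_j}\|_{\mu_j}\le1$ and $\g(E_j)\le C_1\|\mu_j\|$. Put $\mu=\sum\mu_j$ and $E=\bigcup E_j$. The measures $\mu_j$ are Cauchy independent if and only if there is a constant $C_0$ such that
\begin{equation}\label{mainc}
\mu(B)\le C_0\,\g(B\cap E)\quad\text{for every disc }B.
\end{equation}
In this case $\|\cC_\mu\|_\mu\le C(\la,C_0,C_1)$.
\end{theorem}

{\bf Remarks.} 1. The absence of atoms is implicit in \cite{ERV}: a point mass has zero Cauchy operator, but it violates \eqref{mainc}.
\smallskip

2. The proof in \cite{ERV} replaces each $E_j$ by a system of circles. It verifies a capacity condition for these circles by means of almost-additivity and semiadditivity, invokes the criterion of Nazarov and Volberg \cite{NV} for length measure, and twice applies a comparison theorem from \cite{NToV}. We use none of these steps and work with $\mu$ itself.

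\subsection{Known results that we use}

Call a compactly supported positive measure $\sigma$ {\it admissible} if $\|\cC_\sigma\|_\sigma\le1$ and $\sigma(D(x,r))\le r$ for all $x,r$. Restrictions of admissible measures are admissible. If $\sigma$ has no atoms, the first condition implies the second up to an absolute factor \cite[Part~III, Proposition~1.4]{D2}. We rely on three standard facts.

\smallskip
(a) {\it The weak type estimate} (\cite{NTrV}, \cite[Theorem~2.21]{Tbook}). If $\sigma$ is admissible, then for every finite complex measure $\nu$,
\begin{equation}\label{weak}
\sigma\{\cC_*\nu+M\nu>t\}\le C\|\nu\|/t,\qquad t>0,
\end{equation}
with an absolute constant $C$. (For $M\nu$ this is just the $5r$-covering lemma.)

(b) {\it David's theorem} (\cite{D1}, \cite[Chapter~3]{Tbook}). If $\Gamma$ is a compact AD regular curve, then $c\,\HH^1|\Gamma$ is admissible for some $c=c(A_0)>0$.

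(c) {\it Tolsa's theorem} \cite{To,Tbook}. For compact $F$, with absolute constants of comparison,
\begin{equation}\label{gop}
\g(F)\asymp\sup\{\|\sigma\|:\ \sigma\text{ is admissible},\ \supp\sigma\subset F\}.
\end{equation}

Theorems \ref{add} and \ref{disj} use (a) and (b), while Theorem \ref{main} uses (a) and (c). We also record the elementary inequality
\begin{equation}\label{tail}
\int_{|\xi-x|>\rho}\frac{d|\nu|(\xi)}{|\xi-x|^2}\le\int_\rho^\infty\frac{2|\nu|(D(x,s))}{s^3}\,ds\le\frac{2M\nu(x)}{\rho}.
\end{equation}

One alternative underlies the proofs of Theorems \ref{add} and \ref{main}. Either $\cC_*\nu+M\nu$ is large on the whole of $D_j$, and such discs are controlled by \eqref{weak}; or it is small at one point of $D_j$, and then only the part of $\nu$ in $\la D_j$ matters on $D_j$.

We prove Theorem \ref{add} in Section \ref{sadd} and Theorem \ref{main} in Section \ref{smain}. Section \ref{sq} contains the proof of Theorem \ref{disj}. The three sections are independent of each other. The letters $c,C$ denote positive constants which depend only on the parameters of the theorem being proved and may change from line to line. The radius of $D_j$ is $r_j$.

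\section{Proof of Theorem \ref{add}}\label{sadd}

We begin with a classical form of the Schwarz lemma (compare \cite[pp.~12--13]{G}).

\begin{lemma}\label{schwarz}
Let $f$ be an Ahlfors function of a compact subset $F$ of a disc $D$ of radius $r$. Then
$$
\Big|f(\xi)-\frac{\g(F)}{\xi-y}\Big|\le C(\la)\frac{r\,\g(F)}{|\xi-y|^2},\qquad y\in D,\ \ \xi\notin\la D.
$$
\end{lemma}

\begin{proof}
By the maximum principle, $g(z)=(f(z)-f(\xi))/(z-\xi)$ is bounded off $F$ by $2/\dist(\xi,F)$. Since $g'(\infty)=-f(\xi)$, we get $|f(\xi)|\le2\g(F)/\dist(\xi,F)$. Hence the function $(\xi-y)^2f(\xi)-\g(F)(\xi-y)$ is bounded by $C(\la)r\g(F)$ on $\partial(\la D)$. It is analytic off $F$, including at infinity, so the same bound holds outside $\la D$.
\end{proof}

The idea of combining duality with a weak type estimate is familiar from the work of Davie and \O ksendal \cite{DO}. Here we apply it to the span of the Ahlfors functions of the sets $E_j$.

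\begin{proof}[Proof of Theorem \ref{add}]
We may assume that the family is finite and has at least two discs, and that $\Gamma$ is compact. Put $E=\bigcup E_j$ and $\g_j=\g(E_j)$. Since $\Gamma$ joins the center of $D_j$ to its boundary,
\begin{equation}\label{length}
\g_j\le r_j\le\HH^1(\Gamma\cap D_j).
\end{equation}

Let $f_j$ be an Ahlfors function of $E_j$. The span of these functions on $\C\setminus E$ is finite-dimensional, so there is a finite set $S\subset\C\setminus E$ such that every $f$ in the span satisfies
$$
|f'(\infty)|\le\g(E)\sup_{\C\setminus E}|f|\le2\g(E)\max_S|f|.
$$
The Hahn--Banach theorem gives a complex measure $\nu$ on $S$ with
$$
\|\nu\|\le2\g(E),\qquad\int f_j\,d\nu=\g_j\quad\text{for all }j.
$$

Take $y\in D_j$ and $\rho=(\la-1)r_j$. Then
$$
\g_j-\g_j\,\cC^\rho\nu(y)=\int\Big(f_j(\xi)-\g_j\frac{\chi_{\{|\xi-y|>\rho\}}}{\xi-y}\Big)\,d\nu(\xi).
$$
On $\la D_j$ the integrand is bounded by $1+\g_j/\rho\le\la/(\la-1)$. Outside $\la D_j$ we have $|\xi-y|>\rho$, and we apply Lemma \ref{schwarz} and \eqref{tail}. Thus, with $A=A(\la)$,
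$$
\g_j\le A|\nu|(\la D_j)+A\g_j\big(\cC_*\nu(y)+M\nu(y)\big),\qquad y\in D_j.
$$
Let $H=\{\cC_*\nu+M\nu>1/(2A)\}$. If $D_j\not\subset H$, we choose $y\in D_j\setminus H$ and obtain $\g_j\le2A|\nu|(\la D_j)$. If $D_j\subset H$, we use \eqref{length}. The discs $\la D_j$ are disjoint, so (a) and (b) yield
$$
\sum_j\g_j\le2A\|\nu\|+\HH^1(\Gamma\cap H)\le C\|\nu\|\le2C\g(E),
$$
which is \eqref{almadd}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

\subsection{Necessity of \eqref{mainc}}
Let $\|\cC_\mu\|_\mu<\infty$, and let $F$ be a compact subset of $B\cap(E_1\cup\dots\cup E_n)$. The measure $c\mu|F$ is admissible, with $c$ depending only on $\|\cC_\mu\|_\mu$. So $\mu(F)\le C_0\g(B\cap E)$ by \eqref{gop}. It remains to take the supremum over $F$ and $n$.

\subsection{Sufficiency of \eqref{mainc}}
For $\delta\ge0$ put $T_\delta\nu=\sup_{\e>\delta}|\cC^\e\nu|$, so that $T_0=\cC_*$. The first lemma is the usual localization estimate of Calder\'on--Zygmund theory.

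\begin{lemma}\label{loc}
There is $A=A(\la)$ such that for every finite complex measure $\nu$, every disc $D$, all $x,y,z\in D$ and all $\delta\ge0$,
$$
T_\delta\nu(z)\le T_\delta\nu(y)+A\,M\nu(x)+\cC_*(\nu|\la D)(z).
$$
\end{lemma}

\begin{proof}
Let $r$ be the radius of $D$, let $\e>\delta$, and put $\rho=\max(\e,r)$. Then
$$
\cC^\e\nu(z)-\cC^\e(\nu|\la D)(z)-\cC^\rho\nu(y)
=\int\Big(\frac{\chi_{\{\xi\notin\la D,\ |\xi-z|>\e\}}}{\xi-z}-\frac{\chi_{\{|\xi-y|>\rho\}}}{\xi-y}\Big)d\nu(\xi).
$$
Both fractions are bounded by $C/\rho$. If $|\xi-x|>(\la+3)\rho$, both numerators equal $1$, and the integrand is bounded by $8r/|\xi-x|^2$. By \eqref{tail}, the integral is bounded by $A\,M\nu(x)$.
\end{proof}

The second lemma is the main step. It says that if $\|\nu\|$ is small compared with $t\mu(B)$, then $\cC_*\nu\le t$ on a substantial set near $B$. Put $K=1+4/(\la-1)$.

\begin{lemma}\label{piece}
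Under the assumptions of Theorem \ref{main} and \eqref{mainc}, for every disc $B$, every finite complex measure $\nu$ and every $t>0$,
$$
\mu\{z\in KB:\ \cC_*\nu(z)\le t\}\ge c\,\mu(B)-C\|\nu\|/t.
$$
\end{lemma}

\begin{proof}
If $B\subset\la D_j$ for some $j$, then $\mu=\mu_j$ on $B$, and the claim follows from \eqref{weak} for $c\mu_j$. Otherwise each $D_j$ which meets $B$ has $(\la-1)r_j\le\operatorname{diam}B$, and hence lies in $KB$.

Let $H=\{\cC_*\nu+A\,M\nu>t/2\}$, and let $J$ be the set of those $j$ for which $D_j$ meets $B\setminus H$. For $j\in J$, Lemma \ref{loc} with $x=y\in D_j\setminus H$ shows that $\cC_*\nu\le t/2+\cC_*(\nu|\la D_j)$ on $D_j$. We apply \eqref{weak} to $c\mu_j$ and $\nu|\la D_j$, and sum over $j\in J$:
\begin{equation}\label{sumJ}
\mu\{z\in KB:\ \cC_*\nu(z)\le t\}\ge\sum_{j\in J}\|\mu_j\|-\frac Ct\sum_{j\in J}|\nu|(\la D_j).
\end{equation}
The last sum is at most $\|\nu\|$.

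By \eqref{mainc} and \eqref{gop}, there is an admissible measure $\sigma$ supported in $B\cap E$ with $\|\sigma\|\ge c\mu(B)$. As in \cite[Lemma~3.8]{ERV}, we use \eqref{gop} again to see that $\sigma(E_j)\le C\g(E_j)\le C\|\mu_j\|$. The sets $E_j$, $j\in J$, cover $\supp\sigma\setminus H$. Therefore, by \eqref{weak} for $\sigma$,
$$
C\sum_{j\in J}\|\mu_j\|\ge\|\sigma\|-\sigma(H)\ge c\mu(B)-C\|\nu\|/t.
$$
Together with \eqref{sumJ}, this proves the lemma.
\end{proof}

We finish with a version of the good-$\la$ method, which was adapted to non-doubling measures by Tolsa; see \cite[Theorem~2.22]{Tbook} and \cite[Appendix~A]{MMT}. We give the argument in full, using the $5r$-covering lemma in place of Whitney cubes.

Note that \eqref{mainc} implies $\mu(D(x,r))\le C_0r$. Fix $\delta>0$ and a bounded Borel function $f$ with compact support, and put
$$
\nu=f\mu,\qquad u=T_\delta\nu,\qquad m(x)=\sup_{r>0}\frac{|\nu|(D(x,r))}{\mu(D(x,r))}\quad(x\in\supp\mu).
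$$
Then $M\nu\le C_0m$, and $\|m\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu)}$ by the maximal theorem \cite[Theorem~2.19]{M}. Since $u(z)\le C(\nu,\delta)/(1+|z|)$, we have $u\in L^2(\mu)$, and the sets $\{u>t\}$, $t>0$, are bounded. They are also open. Indeed, in the definition of $u(z)$ it suffices to use those $\e$ for which $|\nu|(\partial D(z,\e))=0$, and for them $\cC^\e\nu$ is continuous at $z$.

We claim that for all $t,\eta>0$,
\begin{equation}\label{good}
\mu\{u>t,\ m\le\eta t\}\le C\mu\{t<u\le(1+C\eta)t\}.
\end{equation}

The points $x$ at which $\mu(D(x,r))=O(r^3)$ as $r\to0$ form a $\mu$-null set, because a bounded set can be covered by $O(r^{-2})$ discs of radius $r$ centered in it. Take any other point $x$ with $u(x)>t$ and $m(x)\le\eta t$. Put
$$
d=\dist(x,\{u\le t\}),\qquad L=5K,\qquad B_i=D(x,L^{-i}d).
$$
By the choice of $x$, there is a least $k\ge0$ with $\mu(B_k)\le L^3\mu(B_{k+1})$. For $i\le k$ we then have $\mu(B_i)\le L^{-3i}\mu(B_0)\le C_0L^{-3i}d$. Let $\Delta=KB_{k+1}$, so that $5\Delta=B_k$, and let $D=2B_0$. If $z\in\Delta$ and $\xi\notin B_k$, then $|\xi-z|\ge\frac45|\xi-x|$. Hence
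$$
\int_{\la D\setminus B_k}\frac{d|\nu|(\xi)}{|\xi-z|}\le\frac54\,\eta t\Big(\frac{\mu(\la D)}d+\sum_{i=0}^{k-1}\frac{\mu(B_i)}{L^{-i-1}d}\Big)\le C\eta t,\qquad z\in\Delta.
$$
The disc $D$ contains a point $y$ with $u(y)\le t$, so Lemma \ref{loc} gives
$$
t<u(z)\le t+C\eta t+\cC_*(\nu|B_k)(z),\qquad z\in\Delta.
$$
Moreover, $|\nu|(B_k)\le\eta t\,\mu(B_k)\le L^3\eta t\,\mu(B_{k+1})$. Apply Lemma \ref{piece} to $B_{k+1}$ and $\nu|B_k$ at the level $C'\eta t$, where $C'$ is a sufficiently large constant. It shows that $\cC_*(\nu|B_k)\le C'\eta t$ on a subset of $\Delta$ of measure at least $c\mu(B_{k+1})\ge cL^{-3}\mu(5\Delta)$. Thus
$$
\mu(5\Delta)\le C\mu\{z\in\Delta:\ t<u(z)\le(1+C\eta)t\}.
$$
The discs $\Delta=\Delta(x)$ have bounded radii. The $5r$-covering lemma \cite[Theorem~2.1]{M} gives a countable disjoint subfamily such that the discs $5\Delta$ cover all our points $x$. Summing over this subfamily, we get \eqref{good}.

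Finally, multiply \eqref{good} by $2t$ and integrate over $t>0$. With norms in $L^2(\mu)$, we obtain
$$
\|u\|^2-\eta^{-2}\|m\|^2\le C\big(1-(1+C\eta)^{-2}\big)\|u\|^2.
$$
For a sufficiently small $\eta=\eta(\la,C_0,C_1)$, the right hand side is at most $\|u\|^2/2$. Since $\|u\|<\infty$, it follows that $\|T_\delta(f\mu)\|\le C\|f\|$. The constant does not depend on $\delta$, and our functions $f$ are dense in $L^2(\mu)$. Theorem \ref{main} is proved. \qed

\section{The question on disjoint discs: proof of Theorem \ref{disj}}\label{sq}

When $\la=1$, Lemma \ref{schwarz} is not available, and we replace it by an estimate on the circles $\partial D_j$. The role of the measure $\nu$ from Section \ref{sadd} is played by the Garabedian function.

Call a compact set $F$ {\it smooth} if it is a finite union of disjoint closed Jordan domains with analytic boundaries. The following facts about such sets are classical (\cite{Ga}, \cite[Chapter~I, \S4]{G}). The Ahlfors function extends analytically across $\partial F$. There is a function $\psi$, the {\it Garabedian function}, which is analytic off $F$, at infinity and across $\partial F$, and satisfies
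\begin{equation}\label{gar}
\psi(\infty)=1,\qquad\int_{\partial F}|\psi|\,ds=2\pi\g(F).
\end{equation}

In the next lemma we cut off the large values of an analytic function by an outer factor. This device is standard in the theory of Hardy spaces; see for example \cite{K}.

\begin{lemma}\label{circ}
Let $F$ be a smooth compact subset of a disc $D$, and let $\psi$ be any function analytic near the closure of $D\setminus F$. Then
$$
2\pi\g(F)\le2\int_{\partial F}|\psi|\,ds+9\int_{\partial D}\log^2(1+|\psi-1|)\,ds.
$$
\end{lemma}

\begin{proof}
We may assume that $D$ is the unit disc. Norms are taken in $L^2(\partial D,ds)$. The function $w=\log(1+|\psi-1|)$ is Lipschitz on $\partial D$. So there is a function $W$, analytic in $D$ and continuous in $\overline D$, with $\operatorname{Re}W=w$ on $\partial D$ and $\|W\|\le\sqrt2\,\|w\|$. Since $\operatorname{Re}W\ge0$, we have $|e^{-W}|\le1$ and $|1-e^{-W}|\le|W|$. Also $|e^{-W}(\psi-1)|=1-e^{-w}\le w$ on $\partial D$. Hence $\|1-e^{-W}\psi\|\le3\|w\|$.

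Let $f$ be the Ahlfors function of $F$. If $h$ is analytic near $\overline D$ and $|h|\le1$ in $D$, then by Cauchy's theorem
\begin{align*}
\Big|\int_{\partial D}fh\,dz\Big|&=\Big|\int_{\partial F}fhe^{-W}\psi\,dz+\int_{\partial D}fh(1-e^{-W}\psi)\,dz\Big|\\
&\le\int_{\partial F}|\psi|\,ds+3\|f\|\,\|w\|=:X.
\end{align*}
The choice $h=1$ gives $2\pi\g(F)\le X$. The choice $h(z)=\overline{f(1/\bar z)}/z$ gives $\|f\|^2\le X$. Therefore $3\|f\|\,\|w\|\le\frac12X+\frac92\|w\|^2$, and so $X\le2\int_{\partial F}|\psi|\,ds+9\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disj}]
We may assume that the family is finite and has at least two discs, and that the curve $\Gamma$ is compact. Shrinking the discs slightly, we make their closures disjoint. Capacity does not change when holes are filled in, and it is continuous along decreasing sequences of compact sets. So we may also assume that the sets $E_j$ are smooth.

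The set $\Gamma'=\Gamma\cup\bigcup\partial D_j$ is a curve: follow $\Gamma$ and go around each circle on first meeting it. To see that $\Gamma'$ is AD regular, consider the circles $\partial D_j$ which meet a disc $B$ of radius $r$. If $r_j\le r$, then $D_j\subset3B$. Since $r_j\le\HH^1(\Gamma\cap D_j)$, these circles have total length at most $6\pi A_0r$. If $r_j>r$, then $D_j\cap3B$ contains a disc of radius $r$. There are at most $9$ such circles, and each has length at most $2\pi r$ inside $B$.

Let $\psi$ be the Garabedian function of $E=\bigcup E_j$. By Cauchy's formula, $\psi-1$ coincides off $E$ with the Cauchy transform of the measure $d\nu=-(2\pi i)^{-1}\psi\,d\xi$ on $\partial E$. Thus $|\psi-1|\le\cC_*\nu$ off $E$, and $\|\nu\|=\g(E)$ by \eqref{gar}. Apply Lemma \ref{circ} to each pair $E_j\subset D_j$ with this $\psi$, and then use (a) and (b) for $\Gamma'$:
\begin{align*}
2\pi\sum_j\g(E_j)&\le4\pi\g(E)+9\int_{\Gamma'}\log^2(1+\cC_*\nu)\,d\HH^1\\
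&\le4\pi\g(E)+C\|\nu\|\int_0^\infty\frac{\log(1+t)}{t(1+t)}\,dt\le C\g(E).
\end{align*}
This proves the theorem.
\end{proof}

{\bf Open question.} Section \ref{smain} does use the separation of the discs. We do not know whether Theorem \ref{main} remains true for $\la=1$.

\end{document}
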